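\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Cl}{\mathit{Cl}}
\newcommand{\Clo}{\textsc{Closure}}
\newcommand{\EnumClo}{\textsc{EnumClosure}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\core}{\mathrm{core}}
\newcommand{\Low}{\mathrm{Low}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cube}[1]{\langle #1\rangle}

\title{Efficient enumeration of closures under arbitrary coordinatewise Boolean operations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study the closure of a set of Boolean vectors under operations which apply an arbitrary Boolean function on each coordinate. Mary and Strozecki proved that such a closure can be enumerated with polynomial delay when the operations are fixed and use the same function on all coordinates. We remove both hypotheses: a single algorithm has polynomial delay when the operations, of any number and any arities, are given in the input by their truth tables. This holds although membership in the closure is then $\mathsf{coNP}$-complete. When only the number and the arities of the operations are fixed, we prove that membership is in $\mathsf{P}$ and that polynomial delay can be achieved in polynomial space. In particular, the subpower membership problem is in $\mathsf{P}$ for every finite set of two-element algebras of finite signature.
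\end{abstract}

\section{Introduction}

An enumeration algorithm may have to list exponentially many solutions, so it is judged by its \emph{delay}, the longest time one has to wait for the next solution. A common way to describe a large set of solutions is to give a few of them, together with operations which build new solutions from known ones. Such a closure can always be computed by saturation. However, with an operation of arity $t$ and $k$ known solutions, saturation may try $k^t$ tuples before it finds a new one. One would like to know when the delay can instead be bounded by a polynomial in the input size.

Mary and Strozecki~\cite{MS15,MS19} proved that this is possible for every \emph{fixed} finite set of Boolean functions, applied to vectors in the \emph{same way on each coordinate}. They go through Post's lattice~\cite{Post}, show for each clone that membership in the closure is in $\mathsf{P}$, and conclude by a backtrack search. Their proof needs both hypotheses. Post's lattice does not describe operations which act differently on different coordinates, and they ask in~\cite{MS15} whether their results extend to such operations. Moreover, the degree of their delay grows with the arity for threshold functions, and they show that the membership problem becomes $\mathsf{coNP}$-complete when the threshold is part of the input. The journal version~\cite{MS19} takes a first step on their question, by allowing additional operators which set a single coordinate to a constant. See~\cite{Str23} for a later account.

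In this article we drop both hypotheses at once. Each operation may use its own Boolean function on each coordinate, and all these functions are part of the input. For instance, one operation may take a conjunction on some coordinates, a majority or a sum modulo two on others, and overwrite the remaining ones by constants.

In universal algebra, membership in such closures is called the \emph{subpower membership problem} of a set of algebras~\cite{BMS19}. It can be $\mathsf{EXPTIME}$-complete~\cite{Koz08}, and it is already $\mathsf{NP}$-complete for a three-element algebra~\cite{MS15}. It is in $\mathsf{P}$ for finite sets of finite algebras with a cube term in a residually small variety~\cite{BMS19}, and for the monoid of all maps on a two-element set~\cite{BKMS16}. We know of no earlier result covering all finite sets of two-element algebras.

Our starting point is Zhuk's theorem that Boolean key relations are disjunctions of linear equations~\cite{Zhuk17}. David and Zhuk~\cite{DZ25} used it to describe multi-sorted Boolean clones, and Lemma~\ref{lem:structure} is in the spirit of their canonical relations. We prove the facts of this kind that we need, and we do not use Post's lattice. Two standard ideas also appear: deciding a candidate from its immediate predecessors, as in the Apriori algorithm~\cite{AS94}, and buffering solutions to regularize the delay~\cite{CS19}.

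\subsection{Our results}

The problems are defined in Sec.~\ref{sec:prelim}. We then prove the following.
\begin{enumerate}
\item When the number and the arities of the operations are fixed, membership is in $\mathsf{P}$, and the closure can be enumerated with polynomial delay and polynomial space (Theorem~\ref{thm:fixed}, Sec.~\ref{sec:fixed}). This contains the main theorem of~\cite{MS15} and answers the question above.
\item When they are not fixed, membership is $\mathsf{coNP}$-complete, already for binary operations (Proposition~\ref{prop:hard}).
\item Nevertheless, the closure can always be enumerated with a delay polynomial in the size of the vectors, the generators and the truth tables (Theorem~\ref{thm:main}, Sec.~\ref{sec:uniform}). The degree of this polynomial is an absolute constant.
\end{enumerate}
The last algorithm uses space proportional to the number of solutions produced, up to a polynomial factor. We do not know whether polynomial space is possible in this generality.

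\section{Preliminary}\label{sec:prelim}

\subsection{Basic notations}

We write $[n]=\{1,\dots,n\}$ and identify $\{0,1\}$ with $\mathbb{F}_2$. The unit vectors are $e_i$, and $\one$ is the all-one vector. The restrictions of a vector $v$ and of a set of vectors $X$ to the coordinates in $I$ are $v_I$ and $X_I$.

A \emph{literal} is a pair $\ell=(i,a)$, read as $x_i=a$, and $\neg\ell=(i,1-a)$. A \emph{pattern} is a set of literals on distinct coordinates. A vector is identified with the set of its literals. The \emph{subcube} of a pattern $P$ is $\cube{P}=\{v\mid P\subseteq v\}$.

For a Boolean function $g$ of arity $t$, $\ess(g)\subseteq[t]$ is the set of arguments on which it depends. It is \emph{affine} if it is a linear form plus a constant, and \emph{self-dual} if $g(x+\one)=g(x)+1$ for all $x$.

\subsection{Complexity}

We use the RAM model, and we store sets of vectors in tries. An enumeration algorithm outputs each solution exactly once. Its delay includes the time before the first output and after the last one. The \emph{backtrack search} explores the tree of the prefixes of solutions in depth first order. It has polynomial delay and polynomial space whenever prefixes of solutions can be recognized in polynomial time.

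\subsection{Closure by coordinatewise operations}

\begin{definition}
An \emph{operation} of arity $t\geq1$ on $\{0,1\}^n$ is a tuple $f=(f_1,\dots,f_n)$ of Boolean functions of arity $t$, its \emph{components}. It acts by
\[f(y^1,\dots,y^t)_i=f_i(y^1_i,\dots,y^t_i).\]
The \emph{closure} $\Cl_\cF(\cS)$ is the least set which contains $\cS$ and is closed under all operations of $\cF$. The list of the arities in $\cF$ is its \emph{signature}.
\end{definition}

We call $(y^1_i,\dots,y^t_i)$ the $i$-th \emph{column} of the arguments. Columns can be chosen independently. So the image of $f$ is the subcube of the vectors which agree with its constant components.

\medskip
\noindent\textbf{EnumClosure}\\
\textbf{Input}: A nonempty set $\cS\subseteq\{0,1\}^n$ of generators, and a set $\cF$ of operations given by the truth tables of their components\\
\textbf{Output}: $R=\Cl_\cF(\cS)$

\medskip
In the problem $\Clo$ we are also given a vector $v$, and we ask whether $v\in R$. Since $R_I$ is the closure of $\cS_I$ under the restricted operations, we may freely project instances. A pattern is \emph{realized} if some vector of $R$ contains it.

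A set $T\subseteq[t]$ is an \emph{$f$-support} of the literal $(i,a)$ if $f_i$ returns $a$ when the arguments in $T$ equal $a$ and the others equal $1-a$. With $\overline T=[t]\setminus T$, the set $T$ is a support of $\ell$ if and only if $\overline T$ is not a support of $\neg\ell$. We write $\core_f(\ell)$ for the intersection of all $f$-supports of $\ell$, which is $[t]$ if there is none. A pattern \emph{kills} $f$ if one of its literals has no $f$-support, that is, contradicts a constant component of $f$.

\section{Fixed Signatures}\label{sec:fixed}

\begin{theorem}\label{thm:fixed}
For every fixed signature, $\Clo$ is in $\mathsf{P}$, and $\EnumClo$ can be solved with polynomial delay and polynomial space.
\end{theorem}

In particular, the subpower membership problem of any finite set of two-element algebras of finite signature is in $\mathsf{P}$. (Constants can be treated as unary operations.) We prove the theorem by searching for certificates of non-membership. The signature is only fixed in Sec.~\ref{sec:subcubes}.

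\subsection{Obstructions}

\begin{definition}
An \emph{obstruction} is a nonempty affine subspace $N$ of $\mathbb{F}_2^n$, disjoint from $\cS$, whose complement is closed under $\cF$. Thus $f(y^1,\dots,y^t)\in N$ implies $y^p\in N$ for some $p$.
\end{definition}

The next lemma is a form of Theorem 2.6 of Zhuk~\cite{Zhuk17}.

\begin{lemma}\label{lem:obstruction}
A pattern $P$ is not realized if and only if $\cube{P}$ is contained in an obstruction.
\end{lemma}
\begin{proof}
Obstructions are disjoint from $R$. For the converse we project on the coordinates of $P$, so we may assume that $P$ is a vector $v\notin R$. Let $C\supseteq R$ be a maximal closed set avoiding $v$, and let $N$ be its complement. We prove that $N$ is affine.

Let $\cM$ be the monoid of all unary coordinatewise maps $\psi$ with $\psi(C)\subseteq C$. For $w\in N$, the set $\{\psi(w)\mid\psi\in\cM\}$ is closed under $\cF$ and contains $C\cup\{w\}$. By maximality, some $\psi_w\in\cM$ maps $w$ to $v$.

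Among the maps of $\cM$ whose image contains $v$, choose $\varepsilon$ with a minimal set $K$ of nonconstant components. Let $\theta_g(x)$ be the vector equal to $x+g$ on $K$ and to $v$ elsewhere. Then $\theta_0=\varepsilon^2\in\cM$ and $\theta_g\theta_h=\theta_{g+h}$, so $G=\{g\mid\theta_g\in\cM\}$ is a linear subspace.

If $w\in N$, then $\theta_0\psi_w$ maps $w$ to $v$ and is constant outside $K$. By minimality it is nonconstant on all of $K$, so it equals $\theta_{w+v}$ and $w\in v+G$. Conversely, if $g\in G$, then $\theta_g(v+g)=v\notin C$, so $v+g\in N$. Hence $N=v+G$.
\qed\end{proof}

A subcube $\cube{I}$ is an obstruction if and only if no generator contains $I$ and, for each $f\in\cF$,
\begin{equation}\label{eq:cube}
\textstyle\bigcap_{\ell\in I}T_\ell\neq\emptyset\quad\text{for every choice of $f$-supports $T_\ell$ of the literals $\ell\in I$.}
\end{equation}
This holds vacuously if $I$ kills $f$. It can be checked in polynomial time, by adding the literals one at a time and maintaining the at most $2^t$ possible intersections.

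\subsection{Linked coordinates}

Let $N$ be an obstruction. A coordinate $i$ is \emph{fixed} if it is constant on $N$, \emph{free} if $N+e_i=N$, and \emph{linked} otherwise. Let $A$ be the pattern of the fixed coordinates, $B$ the set of linked coordinates and $N'=N_B$. Then $N=\{x\in\cube{A}\mid x_B\in N'\}$, and $N$ is a subcube exactly when $B=\emptyset$. An operation is \emph{active} for $N$ if its image meets $N$.

\begin{lemma}\label{lem:structure}
Let $f$ be active for $N$.
\begin{enumerate}
\item If $f_i$ is constant, then $i$ is free.
\item If $B\neq\emptyset$, all $f_i$ with $i\in B$ have the same nonempty set $Z$ of essential arguments, and $Z\subseteq\core_f(\ell)$ for all $\ell\in A$.
\item If $N'$ has codimension one, it is the complement of an equation $\sum_{i\in B}x_i=\gamma$ with $|B|\geq2$, and $f$ preserves this equation. If $|B|\geq3$, the $f_i$ with $i\in B$ are affine with the same linear part.
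\item If $N'$ has codimension at least two, there are an index $p$ and a vector $\delta$ in the direction of $N'$ such that $f_i(x)=x_p+\delta_i$ for all $i\in B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $f$ is active, each $\ell\in A$ has a support, and some arguments on $B$ are mapped into $N'$. For any such arguments, let $T$ be the set of $p$ with $y^p\in N'$. As columns are independent, $T\cap\bigcap_{\ell\in A}T_\ell\neq\emptyset$ for all supports $T_\ell$. In particular $\emptyset$ is not a support of a literal of $A$, so $f$ is nonconstant on the fixed coordinates. Also $T\neq\emptyset$, so $f$ preserves the complement of $N'$. The inclusion in item 2 will follow once we obtain $T=\{p\}$ for each $p\in Z$. From now on, vectors are restricted to $B\neq\emptyset$.

\smallskip\noindent\emph{Codimension one.}
The equation involves all of $B$, and $|B|\geq2$, because no coordinate of $B$ is free or fixed. Take arguments which are all solutions, with columns $c_i$. Adding the same $d\in\mathbb{F}_2^t$ to two columns leaves them solutions, hence
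\[f_i(c_i+d)+f_i(c_i)=f_j(c_j+d)+f_j(c_j)\qquad(i,j\in B).\]
Any one column can be chosen freely, so the $f_i$ have the same essential set $Z$. It is nonempty, for otherwise all values of $f$ would be solutions. If $|B|\geq3$, any two columns can be chosen freely. The two sides then depend only on $d$, so the $f_i$ are affine with the same linear part. For $p\in Z$, take solutions at which $f_i$ is sensitive to its $p$-th argument, and flip $y^p_i$. This gives $T=\{p\}$.

\smallskip\noindent\emph{Codimension at least two.}
Let $G$ be the direction of $N'$. For each $i$ we have $e_i\notin G$, and some $g\in G$ has $g_i=1$. Choose arguments mapped into $N'$ with $T$ as small as possible. For $p\in T$, let $\psi(x)$ be the value of $f$ when $y^p$ is replaced by $x$. By minimality, $\psi(x)\in N'$ implies $x\in N'$. Taking $x=y^p+e_i$ shows that no component of $\psi$ is constant. So $\psi(x)=x+\delta$ with $\delta\in G$.

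Suppose that $T$ contains some $q\neq p$, to which the same applies. Take $g\in G$ with $g_i=1$ for some $i$, add $e_i$ to $y^p$, and add $g+e_i$ to $y^q$. The two changes concern disjoint sets of coordinates, so the value of $f$ changes by $g$ and stays in $N'$. Both arguments leave $N'$, a contradiction. Thus $T=\{p\}$.

Now flip one bit $y^q_i$ with $q\neq p$, in such a way that $y^q$ stays outside $N'$. The new map $\psi'$ preserves the complement of $N'$, and it agrees with $\psi$ outside coordinate $i$. If $\psi'_i(a)\neq\psi_i(a)$, choose $x\in N'+e_i$ with $x_i=a$. Then $x\notin N'$ and $\psi'(x)=x+\delta+e_i\in N'$, which is impossible. So $\psi'=\psi$.

If flipping $y^q_i$ would put $y^q$ into $N'$, we first flip a bit $y^q_j$ with $e_j\notin G+e_i$, which exists as the codimension is at least two. Then $y^q$ stays outside $N'$ during both flips. We can therefore change the $i$-th column at will outside position $p$ without changing $\psi$. Hence $f_i(x)=x_p+\delta_i$.
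\qed\end{proof}

\subsection{Easy obstructions}

An obstruction is \emph{hard} if it is a subcube and each of its fixed coordinates carries a non-affine component of some active operation. All other obstructions are \emph{easy}.

\begin{lemma}[Quick test]\label{lem:quick}
There is a polynomial time algorithm which, given $\cF$, $\cS$ and a pattern $P$, rejects $P$ if $\cube{P}$ lies in an easy obstruction, and never rejects a realized pattern.
\end{lemma}
\begin{proof}
After projection, $P$ is a vector $v$. For each coordinate $i$ we run two searches, and we reject if one of them finds an obstruction containing $v$.

\smallskip\noindent\emph{First search.}
Call $A\subseteq v$ \emph{admissible} if $\ess(f_i)\subseteq\core_f(\ell)$ for all $\ell\in A$ and all $f$ not killed by $A$. Start from $v$ and delete offending literals as long as there are any. No literal of an admissible pattern is ever deleted, so we obtain the largest admissible pattern $A_i$. Let $\cF'$ be the set of operations it does not kill. We look for an equation $E\colon\sum_{j\in B}x_j=\gamma$, with $i\in B$, such that
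\begin{itemize}
\item $v$ violates $E$, and every generator containing $A_i$ satisfies $E$;
\item every $f\in\cF'$ preserves $E$, and $\ess(f_j)=\ess(f_i)$ for all $j\in B$.
\end{itemize}
Given such an $E$, the vectors of $\cube{A_i}$ which violate it form an obstruction. Indeed, if $f(y^1,\dots,y^t)$ is one of them, then $f\in\cF'$ and $A_i\subseteq y^p$ for all $p\in\ess(f_i)$. These $y^p$ cannot all satisfy $E$, since the other arguments could be replaced by solutions without changing the value on $B$.

We try all equations with $|B|=2$. If $f_i$ is affine for all $f\in\cF'$, with linear part $L_f$, we also consider all sets $B$ of coordinates $j$ such that $f_j=L_f+c_{f,j}$ for all $f\in\cF'$, with constants $c_{f,j}$. Then $f$ preserves $E$ if and only if $\gamma L_f(\one)+\sum_{j\in B}c_{f,j}=\gamma$. So all conditions are linear in $\gamma$ and in the characteristic vector of $B$, and we use Gaussian elimination.

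Suppose that $v$ lies in an obstruction whose linked part has codimension one. Take its pattern $A$, its equation $E$ and a linked coordinate $i$. An operation not killed by $A$ is either active, and Lemma~\ref{lem:structure} applies, or constant on $B$ with a value satisfying $E$. So $A$ is admissible, $A\subseteq A_i$, and the search succeeds.

It also succeeds if $v$ lies in an easy subcube $\cube{I}$. Take $\ell\in I$ on a coordinate $i$ where all active operations are affine, and let $A=I\setminus\{\ell\}$ and $E=\neg\ell$. For an active $f$, the empty set is not a support of $\ell$. So $f$ preserves $E$, and $\{p\}$ is a support of $\ell$ for every $p\in\ess(f_i)$. By~\eqref{eq:cube}, these $p$ lie in the cores of the literals of $A$, and we conclude as before.

\smallskip\noindent\emph{Second search.}
Start with the subspace $G=\{0\}$, and repeat the following for all $f$ whose image meets $v+G$, until $G$ no longer grows. If $f_i$ is not of the form $x_p+\delta_i$, give up. Otherwise, let $U$ be the set of $j$ such that $f_j$ has the form $x_p+\delta_j$, with this same $p$, and put $\delta_j=0$ outside $U$. Add to $G$ the vector $\delta$, and each $e_j$ with $j\notin U$ such that $j$ is not constant on $v+G$ or $p\notin\core_f((j,v_j))$.

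At the end, if $z=f(y^1,\dots,y^t)\in v+G$, then $y^p+z$ is the sum of $\delta$ and of unit vectors of $G$. Thus $y^p\in v+G$. So $v+G$ is an obstruction if it avoids $\cS$, which we check.

Suppose that $v$ lies in an obstruction $v+G^*$ whose linked part has codimension at least two, and that $i$ is linked. We show that $G\subseteq G^*$ throughout, so that the search succeeds. Each $f$ we consider is active for $v+G^*$. By Lemma~\ref{lem:structure} we do not give up, the linked coordinates are in $U$, and $\delta$ agrees on them with a vector of $G^*$. A fixed coordinate $j$ satisfies $p\in\core_f((j,v_j))$, so $\delta_j=0$ and $e_j$ is not added. Hence all added vectors are in $G^*$.
\qed\end{proof}

\subsection{Subcubes}\label{sec:subcubes}

\begin{proof}[of Theorem~\ref{thm:fixed}]
By Lemmas~\ref{lem:obstruction} and~\ref{lem:quick}, it remains to decide whether $\cube{I}$ is an obstruction for some $I\subseteq v$. Let $t$ be the largest arity. The \emph{type} of a literal is the list of its families of $f$-supports, for $f\in\cF$. The number of types is bounded in terms of the signature.

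Suppose that $\cube{I}$ is an obstruction and that $I$ has at least $t$ literals of some type. We claim that adding all literals of $v$ of this type gives an obstruction. The same operations are killed, and no generator contains the new pattern. If it violated~\eqref{eq:cube}, then at most $t$ of the chosen supports would already have an empty intersection. They could be assigned to distinct literals of $I$ of the same types, so $I$ would violate~\eqref{eq:cube}.

It is thus enough to try the patterns which contain, for each type, either all literals of $v$ of this type or fewer than $t$ of them. There are polynomially many, so $\Clo\in\mathsf{P}$. By projection we also recognize the prefixes of solutions, and the backtrack search applies.
\qed\end{proof}

\subsection{Hardness for unbounded signatures}

The next proposition excludes the backtrack search for general signatures, unless $\mathsf{P}=\mathsf{NP}$. Unlike the hardness result of~\cite{MS15}, it holds with explicit truth tables.

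\begin{proposition}\label{prop:hard}
$\Clo$ is $\mathsf{coNP}$-complete, even when all operations are binary.
\end{proposition}
\begin{proof}
If $v\notin R$, then the quick test rejects $v$, or we can guess a subcube which is an obstruction and contains $v$. So the problem is in $\mathsf{coNP}$.

Let $\varphi$ be a CNF formula on $z_1,\dots,z_r$. We use $2r$ coordinates, named $z_k$ and $\neg z_k$. Each clause gives a generator, equal to $0$ exactly on the members of the clause. The operation $f^k$ is the first projection on $z_k$, the second projection on $\neg z_k$, and the conjunction elsewhere. If an assignment satisfies $\varphi$, the vectors equal to $1$ on all coordinates that it makes true form an obstruction, so $\one\notin R$.

Suppose that $\varphi$ is unsatisfiable. We claim that for each assignment of $z_1,\dots,z_k$, some vector of $R$ equals $1$ on the coordinates that it makes true and on both coordinates of each later variable. For $k=r$, take the generator of a falsified clause. To go from $k$ to $k-1$, apply $f^k$ to the vectors obtained for $z_k$ true and for $z_k$ false. For $k=0$ we get $\one\in R$.
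\qed\end{proof}

\section{Operations in the Input}\label{sec:uniform}

\begin{theorem}\label{thm:main}
$\EnumClo$ can be solved with polynomial delay.
\end{theorem}

Truth tables cannot be replaced by circuits here, unless $\mathsf{P}=\mathsf{NP}$. Indeed, the closure of $\{00,11\}$ under $f=(x_0,\ x_0\wedge\neg C(x_1,\dots,x_t))$ contains a third vector if and only if the circuit $C$ is satisfiable.

We compute the projections $R_l=R_{[l]}$ one after the other, starting from $R_0$, which consists of the empty vector. Vectors of length $l$ are always considered in the instance projected on $[l]$. We write $v^-$ for $v$ without its last coordinate, and we call $v$ a \emph{candidate} if $v^-\in R_{l-1}$. Note that an obstruction in which $l$ is free contains no candidate. The aim is to decide each candidate in amortized polynomial time from the answers for earlier ones.

\subsection{Constant components}

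For $\cA\subseteq\cF$, let $D_\cA$ be the set of coordinates on which no operation of $\cA$ is constant. Say that $\cA$ is \emph{stable} for $v$ if $v_{D_\cA}$ kills every operation outside $\cA$. Start from $\cA=\emptyset$, and repeatedly add an operation which is not killed by $v_{D_\cA}$. We call this a \emph{run} on $v$. By induction, the current set is contained in every stable set. So every complete run ends with the least stable set, which we denote by $\cA(v)$. Put $D(v)=D_{\cA(v)}$.

We write $v[f]$ for the vector $v$ overwritten by the constant components of $f$.

\begin{lemma}\label{lem:constants}
Let $v$ be a vector of length $l$.
\begin{enumerate}
\item If $v$ lies in an obstruction $N$, then all operations of $\cA(v)$ are active for $N$, and all coordinates outside $D(v)$ are free.
\item If $u$ agrees with $v$ outside $D(v)$, then $\cA(u)\supseteq\cA(v)$. Equality holds if $u_{D(v)}$ kills every operation outside $\cA(v)$.
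\item If $v\in R_l$ then $v[f]\in R_l$. If $f$ is active for an obstruction $N\ni v$, then $v[f]\in N$. If $f\notin\cA(v)$, then $\cA(v[f])\supsetneq\cA(v)$.
\item We have $\cA(v^-)\supseteq\cA(v)$. Each $x\in R_{l-1}$ has an extension $x^+\in R_l$ with $\cA(x^+)=\cA(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Follow a run on $v$, and assume that the coordinates outside the current $D_\cA$ are free. The image of the next operation contains a vector which agrees with $v$ on $D_\cA$, so this operation is active. By Lemma~\ref{lem:structure}, its constant coordinates are free.

2. The operations of $\cA(v)$ have no constant component in $D(v)$, so a run on $v$ is also a run on $u$. The additional hypothesis says that $\cA(v)$ is stable for $u$.

3. If $f$ is active for $N$, then $v\in N$ if and only if $v[f]\in N$, by Lemma~\ref{lem:structure}. As $v[f]$ is in the image of $f$, the operation $f$ is active for any obstruction containing $v[f]$. This gives the first two claims. Next, $v[f]$ does not kill $f$, so $f\in\cA(v[f])$. Hence $v$ and $v[f]$ agree on $D(v[f])$, and $\cA(v[f])$ is stable for $v$.

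4. The set $\cA(v^-)$ is stable for $v$. Now take a complete run on $x$. If none of its operations is constant on $l$, it is a run on any extension of $x$, and we take an extension in $R_l$. Otherwise, extend $x$ by the constant $f_l$, where $f$ is the first operation of the run which is constant on $l$. We have again a run on $x^+$, and $l\notin D(x^+)$. By item 1 the candidate $x^+$ lies in no obstruction, so $x^+\in R_l$.
\qed\end{proof}

\subsection{Strong and weak literals}

Fix $\cA\subseteq\cF$. A coordinate $i\in D_\cA$ is \emph{affine} if $f_i$ is affine for all $f\in\cA$, and \emph{self-dual} if $f_i$ is self-dual for all $f\in\cA$. If it is neither, it is \emph{oriented}.

Fix once and for all an order on the pairs $(f,T)$, where $f\in\cF$ and $T$ is a set of arguments of $f$. The function $f_i$ is self-dual if and only if, for every $T$, exactly one of $T$ and $\overline T$ is a support of a given literal on $i$. So for an oriented $i$ there is a first pair $(f,T)$, with $f\in\cA$, such that $T$ and $\overline T$ are both $f$-supports of one literal on $i$. We call it the \emph{pair of $i$}, and we call this literal \emph{weak}. The opposite literal is \emph{strong} and is denoted by $\sigma_i$. Neither $T$ nor $\overline T$ is a support of $\sigma_i$. These notions depend on $\cA$ but not on $l$. For a single conjunction, for instance, the strong literals are the $(i,1)$.

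We will use that, when $f_i$ is affine and nonconstant, each literal on $i$ has an $f$-support of size at most one: for $p\in\ess(f_i)$, one of $\emptyset$ and $\{p\}$ is a support.

\begin{lemma}\label{lem:shape}
Let $N$ be an obstruction for which all operations of $\cA$ are active.
\begin{enumerate}
\item If a fixed literal of $N$ is weak, then $N$ is a subcube and all its other fixed literals are strong.
\item If $N$ is hard and its active operations are exactly those of $\cA$, then at most two of its fixed literals are not strong.
\item If an oriented coordinate $b$ is linked, then $N$ has exactly one other linked coordinate $c$, which is oriented. Each vector of $N$ contains exactly one of $\sigma_b$ and $\sigma_c$, and all fixed literals of $N$ are strong.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:structure}, the non-free coordinates of $N$ lie in $D_\cA$.

1. A weak literal has an empty core for some $f\in\cA$, so $N$ is a subcube by Lemma~\ref{lem:structure}(2). Among its weak literals, choose $\ell$ with the earliest pair $(f,T)$. Let $\ell'$ be another fixed literal. By~\eqref{eq:cube}, each $f$-support of $\ell'$ meets both $T$ and $\overline T$. So neither of these two sets is a support of $\ell'$, and $\ell'$ has no support of size at most one. Its coordinate is therefore oriented, and its pair is $(f,T)$ or an earlier one. In the first case $\ell'$ is strong by definition, and in the second case by the choice of $\ell$.

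2. No fixed coordinate is affine. By item 1, it is enough to exclude three fixed literals on self-dual coordinates. Let $W_1,W_2,W_3$ be their families of $f$-supports, for some $f\in\cA$. Each contains exactly one set of every complementary pair, and any three sets, one from each family, intersect. If $T\in W_1\setminus W_2$, then $\overline T\in W_2$, which is impossible. By symmetry, the three families are equal to one family $W$. If $T,T'\in W$ and $T''\supseteq T\cap T'$, then $\overline{T''}\notin W$, so $T''\in W$. Thus $W$ is an ultrafilter on a finite set, and the three components are projections. This holds for all $f\in\cA$, so the coordinates are affine, a contradiction.

3. Since $b$ is not affine, Lemma~\ref{lem:structure} shows that the linked part is the complement of an equation $x_b+x_c=\gamma$ preserved by $\cA$. So $(b,a)$ and $(c,a+\gamma)$ have the same $f$-supports for all $f\in\cA$. Hence $c$ is oriented, and the equation says that $\sigma_b$ and $\sigma_c$ are both true or both false.

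Some $f\in\cA$ has $|\ess(f_b)|\geq2$, and then each fixed literal has an $f$-core of size at least two. Its component is not affine. It is not self-dual either, as one sees with a set $T$ which splits the core. So each fixed literal is on an oriented coordinate, and it is not weak by item 1.
\qed\end{proof}

\subsection{Neighbouring candidates}

For a candidate $v$ of length $l$, strong and weak literals are taken with respect to $\cA(v)$. Let $\Sigma(v)$ be the set of strong literals of $v$ on the coordinates smaller than $l$. We say that $u$ is \emph{below} $v$ if it is obtained by negating a nonempty subset of $\Sigma(v)$. For $y\in R_l$, let $v\wedge y$ be obtained from $v$ by negating the literals of $\Sigma(v)$ which are not in $y$.

\begin{lemma}\label{lem:meet}
If $v$ is a candidate and $y\in R_l$, then $v\wedge y$ is a candidate.
\end{lemma}
\begin{proof}
Otherwise $z=v\wedge y$ lies in an obstruction $N$ in which $l$ is free. By Lemma~\ref{lem:constants}(1,2), the operations of $\cA(v)$ are active for $N$. Since $v\notin N$, some coordinate $b$ on which $z$ and $v$ differ is not free. Both $z$ and $y$ contain $\neg\sigma_b$.

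Apply Lemma~\ref{lem:shape}(1) if $b$ is fixed, and Lemma~\ref{lem:shape}(3) if it is linked. In both cases, the literals of $z$ on all other non-free coordinates are strong. They thus belong to $y$, by the definition of $z$. So $y\in N$, which is impossible.
\qed\end{proof}

A candidate may have very many candidates immediately below it. We find these pairs from their lower ends. For a candidate $u$, let $H_u$ be the digraph whose vertices are the oriented coordinates smaller than $l$ on which $u$ is weak. It has an arc from $b$ to $c\neq b$ if the quick test rejects
\[Q_{bc}=\Sigma(u)\cup\{\sigma_b,\neg\sigma_c\}.\]

\begin{lemma}\label{lem:cover}
Let $u$ and $v$ be candidates with $u$ below $v$ and $\cA(u)=\cA(v)$, and let $B$ be the set of coordinates on which they differ. Suppose that flipping a nonempty proper subset of $B$ in $v$ never gives a candidate. Then $B$ is the set of vertices reachable in $H_u$ from some $b\in B$.
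\end{lemma}
\begin{proof}
If $b\in B$ and $c\notin B$, then $Q_{bc}\subseteq v^-$ is realized, so no arc leaves $B$. We show that any two distinct $b,c\in B$ are joined by an arc in at least one direction. A vertex of $B$ with a maximal reachable set then reaches all of $B$.

If $y\in R_l$ contained $Q_{bc}$, the candidate $v\wedge y$ would contradict the hypothesis. So $\cube{Q_{bc}}$ lies in an obstruction $N_1$, and likewise $\cube{Q_{cb}}$ lies in an obstruction $N_2$. If one of them is easy, we have an arc. Otherwise both are subcubes. As they contain neither $u$ nor $v$,
\[N_1=\cube{A_1\cup\{\sigma_b,\neg\sigma_c\}},\qquad N_2=\cube{A_2\cup\{\neg\sigma_b,\sigma_c\}},\qquad A_1,A_2\subseteq\Sigma(u).\]
Let $N$ be the set of vectors which contain $A_1\cup A_2$ and exactly one of $\sigma_b,\sigma_c$. It is an affine subspace, it is not a subcube, and it contains $\cube{Q_{bc}}$. So it suffices to show that $N$ is an obstruction. It avoids $\cS$ because $N\subseteq N_1\cup N_2$.

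Let $f(y^1,\dots,y^t)\in N$, and let $T_k$ be the set of $p$ with $A_k\subseteq y^p$. Write $g,h$ for $f_b,f_c$, after renaming the values on these two coordinates so that $1$ stands for the strong literal. Replace the columns $b$ and $c$ by arbitrary $\alpha,\beta\in\{0,1\}^t$. Since $N_1$ and $N_2$ are obstructions,
\begin{align*}
(g(\alpha),h(\beta))=(1,0)&\ \Longrightarrow\ (\alpha_p,\beta_p)=(1,0)\text{ for some }p\in T_1,\\
(g(\alpha),h(\beta))=(0,1)&\ \Longrightarrow\ (\alpha_p,\beta_p)=(0,1)\text{ for some }p\in T_2.
\end{align*}
Taking $\alpha=\beta$ gives $g=h$. Taking two columns which differ in a single position and have different values, in both orders, gives $\ess(g)\subseteq T_1\cap T_2$. The original columns $b$ and $c$ have different values under $g$, so they differ at some $p\in\ess(g)$. For this $p$ we have $y^p\in N$.
\qed\end{proof}

\subsection{Adding one coordinate}\label{sec:step}

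Order the subsets of $\cF$ by decreasing size, breaking ties lexicographically. We define a total order $\prec$ on the vectors of length $l$. First compare the sets $\cA(v)$. If they are equal, compare the vectors lexicographically from the first coordinate, with weak before strong on oriented coordinates and $0$ before $1$ elsewhere. Thus $v[f]\prec v$ if $f\notin\cA(v)$, and $u\prec v$ if $u$ is below $v$ and $\cA(u)=\cA(v)$.

Let $V$ be a given set of candidates. We call $v\in V$ \emph{ready} if $V$ contains all candidates which precede $v$. The following procedure decides membership in $R_l$ for the ready vectors.

\paragraph{Lower neighbours.}
For each $u\in V$ and each vertex $b$ of $H_u$, flip in $u$ all coordinates reachable from $b$. If the result $v$ is in $V$ and $\cA(v)=\cA(u)$, put $u$ in the list $\Low(v)$. These lists have total length at most $l|V|$.

\paragraph{Marks.}
We scan $V$ in increasing order. Let $v$ be the current vector. If $l\in D(v)$, we consider each set $J$ of at most two literals of $v$ which lie on $D(v)\setminus\{l\}$ and are not strong. Put
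\[P(v,J)=\Sigma(v)\cup J\cup\{(l,v_l)\}.\]
For $u\in\Low(v)$, the pattern $P(u,J)$ is defined and is contained in $P(v,J)$. We \emph{mark} $(v,J)$ if $(u,J)$ is marked for some $u\in\Low(v)$, or if the following search succeeds.

Start with $P=P(v,J)$. As long as possible, delete from $P$ a literal $\ell\in\Sigma(v)$ such that $P\setminus\{\ell\}$ kills every operation outside $\cA(v)$ and is contained in no $u\in\Low(v)$. The search succeeds if, at the end, $\cube{P\setminus J'}$ is an obstruction for some $J'\subseteq J\cup\{(l,v_l)\}$.

\paragraph{Decision.}
We reject $v$ if the quick test rejects it, or if $v[f]$ has been rejected for some $f\notin\cA(v)$, or if some $(v,J)$ is marked. Otherwise we accept it.

\medskip
The work spent on $v$ is $1+|\Low(v)|$ times a polynomial in the input size. So the whole procedure takes $|V|$ times a polynomial.

If $(v,J)$ is marked, then by induction $P(v,J)$ is not realized. We need a partial converse. Call a pattern $P$ \emph{$\cA$-clean} if every obstruction containing $\cube{P}$ is a subcube whose active operations are exactly those of $\cA$. A subset of an $\cA$-clean pattern is $\cA$-clean.

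\begin{lemma}\label{lem:marks}
If $v$ is ready and $P(v,J)$ is $\cA(v)$-clean and not realized, then $(v,J)$ is marked.
\end{lemma}
\begin{proof}
We use induction along $\prec$. If $P(u,J)$ is not realized for some $u\in\Low(v)$, then $(u,J)$ is marked and we are done. So assume that all these patterns are realized.

We first show that $P$ remains unrealized during the search. Suppose that $P$ is not realized, that $\ell$ is deleted, and that $y\in R_l$ contains $P\setminus\{\ell\}$. Then $\ell\notin y$. By Lemma~\ref{lem:meet}, $v\wedge y$ is a candidate below $v$ which contains $P\setminus\{\ell\}$. Among such candidates, choose $u$ at minimal Hamming distance from $v$. The pattern $P\setminus\{\ell\}$ lies on $D(v)$ and kills every operation outside $\cA(v)$, so $\cA(u)=\cA(v)$ by Lemma~\ref{lem:constants}(2). Hence $u\prec v$ and $u\in V$. By minimality Lemma~\ref{lem:cover} applies, so $u\in\Low(v)$. This contradicts the deletion of $\ell$.

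The final $P$ is thus unrealized and clean. So there is an obstruction $\cube{I}$, with $I\subseteq P$, such that $I$ kills every operation outside $\cA(v)$. Suppose that $I$ omits some $\ell\in P\cap\Sigma(v)$. Then $P\setminus\{\ell\}$ kills these operations too. Since $\ell$ was not deleted, $P\setminus\{\ell\}$ is contained in some $u\in\Low(v)$. Then $I\subseteq P(u,J)$, although $P(u,J)$ is realized, a contradiction. So $P\setminus I\subseteq J\cup\{(l,v_l)\}$, and the search succeeds.
\qed\end{proof}

\begin{lemma}\label{lem:correct}
A ready vector $v$ is accepted if and only if $v\in R_l$.
\end{lemma}
\begin{proof}
We use induction along $\prec$. For $f\notin\cA(v)$, Lemma~\ref{lem:constants}(3), applied to $v^-$, shows that $v[f]$ is a candidate. It precedes $v$, so it has been decided correctly. By the same lemma, its rejection implies $v\notin R_l$. The two other reasons for rejection also imply $v\notin R_l$.

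Conversely, let $v\notin R_l$, and suppose that neither the quick test nor any $v[f]$ causes its rejection. Then every obstruction containing $v$ is hard. By Lemma~\ref{lem:constants}(1,3), its active operations are exactly those of $\cA(v)$. So $v$ is $\cA(v)$-clean.

Let $\cube{I}$ be such an obstruction. The pattern $I$ lies on $D(v)$, and it involves $l$ because $v$ is a candidate. Let $J$ be the set of its literals, other than $(l,v_l)$, which are not strong. By Lemma~\ref{lem:shape}(2), $|J|\leq2$. Now $I\subseteq P(v,J)\subseteq v$, so $P(v,J)$ is unrealized and clean. By Lemma~\ref{lem:marks}, $(v,J)$ is marked.
\qed\end{proof}

\subsection{From total time to delay}

Taking $V=R_{l-1}\times\{0,1\}$ for each $l$ computes $R$ in time $|R|$ times a polynomial, but it yields no solution before the last coordinate. To bound the delay, we keep only an initial segment of each projection.

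\begin{proposition}\label{prop:segment}
Given $M\geq1$, the first $\min(M,|R|)$ vectors of $R$ in the order $\prec$ can be computed in time $qM$, where $q$ is polynomial in the size of $\cF$ and $\cS$.
\end{proposition}
\begin{proof}
We first observe that, for $x\in R_{l-1}$ and any vector $u$ of length $l$,
\begin{equation}\label{eq:prefix}
u\preceq x^+\ \Longrightarrow\ u^-\preceq x,
\end{equation}
where $x^+$ is given by Lemma~\ref{lem:constants}(4). Indeed, $\cA(u^-)\supseteq\cA(u)$, so the sets $\cA(u^-)$, $\cA(u)$ and $\cA(x^+)=\cA(x)$ come in this order, possibly with ties. If the first and the last differ, then $u^-\prec x$. Otherwise all are equal, and~\eqref{eq:prefix} is a property of the lexicographic order.

Suppose that we know the set $L$ of the first $\min(M,|R_{l-1}|)$ vectors of $R_{l-1}$. Run the procedure of Sec.~\ref{sec:step} on $V=L\times\{0,1\}$, and stop as soon as $M$ vectors are accepted. We claim that this gives the first $\min(M,|R_l|)$ vectors of $R_l$.

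If $|L|<M$, then $V$ is the set of all candidates, and the claim follows from Lemma~\ref{lem:correct}. Otherwise, let $x$ be the last vector of $L$. By~\eqref{eq:prefix}, all candidates up to $x^+$ are in $V$, so they are ready and are decided correctly. For $w\in L\setminus\{x\}$ we have $w^+\prec x^+$, since $x^+\preceq w^+$ would give $x\preceq w$. So $R_l$ has at least $M$ vectors up to $x^+$, and the scan stops at $x^+$ at the latest. This proves the claim.

There are $n$ such steps, each with $|V|\leq2M$.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Call the algorithm of Proposition~\ref{prop:segment} with $M=1,2,4,\dots$, until a call returns fewer than $M$ vectors. A call which is not the last one returns $\lceil M/2\rceil$ new solutions. We output them during the next call, one every $4q$ steps. That call takes at most $2qM$ steps, so the supply is sufficient. When it ends, we output those which remain. After the last call we output its new solutions. Each vector of $R$ is output exactly once, and the delay is $O(q)$.
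\qed\end{proof}

\section{Further work}
\begin{itemize}
\item Can the delay of Theorem~\ref{thm:main} be achieved in polynomial space? Our algorithm stores its decisions on earlier candidates.
\item The polynomial $q$ has not been optimized. What is the best delay for arbitrary coordinatewise operations?
\item Theorem~\ref{thm:fixed} applies to every finite algebra of finite signature which embeds in a product of two-element algebras. What is the complexity of subpower membership for the quotients of these algebras?
\end{itemize}

\end{document}
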